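# A short martingale proof of the limit laws for broadcasting on preferential attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desmarais, Holmgren and Wagner proved two families of limit theorems for broadcasting-induced colourings of linear preferential attachment trees. One describes the three phases of the numbers of coloured vertices, clusters, leaves and fringe subtrees. The other describes the size of the root cluster. Their proofs use the limit theory of generalized Pólya urns and singularity analysis. We prove both families, with all their constants, from one-step conditional expectations and textbook martingale theory.

## 1. The theorems

Fix $\alpha\in[0,\infty)\cup\{-\frac12,-\frac13,\dots\}$ and $p\in[0,1]$. Write the two colours as $\pm1$.

The tree $T_1$ is a root with a uniformly random colour $B$. To obtain $T_{n+1}$, choose a vertex $u$ of $T_n$ with probability proportional to its *weight* $w(u)=1+\alpha\deg^+(u)$. Give it a child of colour $\varepsilon s(u)$, where $s(u)$ is the colour of $u$ and $\varepsilon$ is an independent sign equal to $+1$ with probability $p$.

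A *cluster* is a maximal monochromatic subtree. A *fringe subtree* is a vertex together with all its descendants. Put

$$q=2p-1,\quad \theta=\frac1{1+\alpha},\quad \gamma=\theta(\alpha+q),\quad \delta=3-\alpha-4p=\frac{1-2\gamma}{\theta},\quad t_n=n-1+\theta,$$

and, for $z\ge0$,

$$g_n(z)=\prod_{j=1}^{n-1}\Big(1+\frac z{t_j}\Big)=\frac{\Gamma(\theta)\Gamma(t_n+z)}{\Gamma(\theta+z)\Gamma(t_n)}\sim\frac{\Gamma(\theta)}{\Gamma(\theta+z)}\,n^z. \tag{1}$$

Fix $k_0\ge1$, and let $X_n$ be the vector of all the following counts in $T_n$. Here $s=\pm1$, and $\tau$ ranges over the isomorphism types of coloured rooted trees with $k\le k_0$ vertices that respect the degree bound $-1/\alpha$ when $\alpha<0$. We write $\pi(\tau)=\mathbb P(T_k\cong\tau)$. Leaves are the case $k=1$. The table also defines vectors $\mu$ and, when $\gamma\ge\frac12$, $v$.

| count | entry of $\mu$ | entry of $v$ |
|---|---|---|
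| $V^s$: vertices of colour $s$ | $\dfrac12$ | $\dfrac{sq}{2(\alpha+q)}$ |
| $K^s$: clusters of colour $s$ | $\dfrac{1-p}2$ | $\dfrac{s(p-1)}{2(\alpha+q)}$ |
| $N^\tau$: fringe copies of $\tau$ (size $k$, root colour $s$) | $\dfrac{\theta\pi(\tau)}{t_kt_{k+1}}$ | $\dfrac{sq\theta\pi(\tau)}{t_k\,g_{k+1}(\gamma)}$ |

**Theorem A (global counts).**

1. If $p<1$, then $X_n/n\to\mu$ almost surely.
2. If $p<(3-\alpha)/4$, then $(X_n-n\mu)/\sqrt n$ converges in law to a centred normal vector. The same holds for $p=\frac12$ and every $\alpha$ if the cluster counts are omitted.
3. If $p=(3-\alpha)/4$, then $(X_n-n\mu)/\sqrt{n\ln n}\xrightarrow{d}\mathcal N(0,(1+\alpha)vv^{\mathsf T})$.
4. If $p>(3-\alpha)/4$, then $(X_n-n\mu)/n^\gamma\to BZv$ almost surely, where $Z$ is independent of $B$ and
$$\mathbb EZ=\frac{\Gamma(\theta)}{\Gamma(\theta+\gamma)},\qquad \mathbb EZ^2=\frac{(1+\alpha)(4p+\alpha-2)}{4p+\alpha-3}\cdot\frac{\Gamma(\theta)}{\Gamma(\theta+2\gamma)}.$$

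In part 2, each red/blue pair below has limiting covariance matrix $\frac14\begin{pmatrix}\sigma_++\sigma_-&\sigma_+-\sigma_-\\ \sigma_+-\sigma_-&\sigma_++\sigma_-\end{pmatrix}$. Terms with a factor $q$ are read as zero when $q=0$.

| pair | $\sigma_+$ | $\sigma_-$ |
|---|---|---|
| vertices | $0$ | $1+2q(1-\alpha)/\delta$ |
| clusters | $p(1-p)$ | $(1-p)(1+\alpha)/\delta$ |
| leaves | $\dfrac{(1+\alpha)^2}{(2+\alpha)^2(3+\alpha)}$ | $\dfrac{1+\alpha}{2+\alpha}+\dfrac{2q^2(1+\alpha)^2}{(3+\alpha)(2-q)\delta}$ |

This contains Theorems 2.1, 2.3, 2.4 and 2.6 of Desmarais, Holmgren and Wagner [5]. The condition $p<1$ in part 1 is tacit there. It is necessary, since the tree is monochromatic when $p=1$.

Let $S_n$ be the size of the cluster containing the root. If $p=0$, then $S_n=1$, so assume $p>0$. Put $\kappa=\alpha+p$. The partial Bell polynomials are defined by
$$\frac1{j!}\Big(\sum_{k\ge1} h_k\frac{x^k}{k!}\Big)^j=\sum_kB_{k,j}(h_1,\dots,h_{k-j+1})\frac{x^k}{k!}.$$

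**Theorem B (root cluster).**

1. If $\kappa>0$, then $S_n/n^{\theta\kappa}\to\mathcal C$ almost surely and with all moments. The law of $\mathcal C$ is determined by its moments
$$\mathbb E\,\mathcal C^k=\frac{\Gamma(\theta)\,h_k}{\theta\,\Gamma(\theta(k\kappa-\alpha))}, \tag{2}$$
where $h_1=1/\kappa$ and
$$(k-1)\kappa h_k=\sum_{j=2}^kp^j\prod_{i=0}^{j-1}(1+i\alpha)\;B_{k,j}(h_1,\dots,h_{k-j+1}). \tag{3}$$
For $\alpha=0$, $\alpha=-\frac12$ and $\alpha=1$, respectively, $h_k$ equals
$$\frac{(k-1)!}{p},\qquad \frac{2\,k!\,p^{2k-2}}{(2p-1)^{2k-1}},\qquad \frac{p^{k-1}\Gamma(kp+k-1)}{(1+p)^{2k-1}\Gamma(kp)}. \tag{4}$$
2. If $\alpha=-1/d$, then $S_n$ increases almost surely to a limit $S_\infty$ distributed as the size of a Galton–Watson tree with $\mathrm{Bin}(d,p)$ offspring. In particular,
$$\mathbb P(S_\infty=k)=\frac1k\binom{kd}{k-1}p^{k-1}(1-p)^{kd-k+1}.$$
3. If $\alpha=-1/d$ and $p=1/d$, then $\mathbb ES_n^k\sim E_k\ln^{2k-1}n$, where $E_1=1/(d-1)$ and
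$$(2k-1)E_k=\frac1{2d}\sum_{j=1}^{k-1}\binom kjE_jE_{k-j}\qquad(k\ge2).$$

This contains Theorems 2.9–2.12 and 2.15–2.17 and Corollary 2.13 of [5]. The constants called $C_k$ (for $\alpha>0$) and $D_k$ (for $\alpha<0$) there both equal $|\alpha|h_k$. For $\alpha=0$, formula (2) gives the Mittag-Leffler moments $k!/\Gamma(kp+1)$.

## 2. Previous proofs and what is new

To my knowledge, [5] contains the only earlier proof of the complete statements.

For the global counts, it constructs several urns and applies Janson's limit theorems [8], which rest on multitype branching processes. The fringe urn cuts the tree into disjoint pieces, and its eigenvalues are found by an induction from Holmgren, Janson and Šileikis [7]. The fringe means are imported from [7], and the covariance matrices are found by computer algebra.

For the root cluster, it differentiates a bivariate generating function and proves three inductive singular expansions. It then uses transfer theorems, the method of moments and an estimate for the saturation level.

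Parts of the statements have other proofs.

- The root cluster for $\alpha=0$ was treated by Möhle [12], Baur and Bertoin [3], and Businger [4]. For $\alpha>0$, Baur [2] obtained convergence and two moments through branching processes.
- Janson [10, Example 14.7] treats the root cluster within his general theory of almost sure and moment convergence for triangular urns. I do not claim these modes of convergence as new.
- Kardas, Shneer and Wachtel [11] use martingales to study the vertex imbalance when $\gamma>\frac12$. They use the signed weight $W$ defined below and compute the second moment of its limit.

**The contribution here is a simpler proof of all of Theorems A and B.** It rests on two observations.

- If one counts all fringe subtrees, including nested ones, the drift is already triangular; see (10). No urn has to be built, no eigenvalue has to be found, and diagonalizability is irrelevant. This also gives closed forms for the fringe vector $v$ and the critical fringe covariance, which [5] leaves implicit.
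- A single formal identity, (15), gives polynomial martingales of every degree for the weight of the root cluster. It replaces the singularity analysis and treats all $\alpha>-p$ at once.

The matrix-product decomposition in Section 3 is standard; see Bai and Hu [1] and Janson [9]. The use of eigenpolynomials follows an idea of Pouyanne [14] for Pólya processes. No result of these papers, or of [5], is assumed.

We use Azuma's inequality, martingale convergence, the strong law of large numbers, and the following theorem ([6, Corollary 3.1] with the Cramér–Wold device).

> **Martingale CLT.** For each $n$, let $(\zeta_{n,j})_{j\le n}$ be vector martingale differences for a filtration $(\mathcal F_j)$, bounded in norm by constants $c_n\to0$. If $\sum_j\mathbb E[\zeta_{n,j}\zeta_{n,j}^{\mathsf T}\mid\mathcal F_{j-1}]$ tends in probability to a constant matrix $\Sigma$, then $\sum_j\zeta_{n,j}\xrightarrow d\mathcal N(0,\Sigma)$.

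Lagrange inversion and Otter's formula are each used once, to evaluate a closed form.

## 3. The drift operator

A *statistic* $F$ is a function of a finite coloured tree. Write $F_n=F(T_n)$, let $\Delta F$ be the change of $F$ in one step, and let $\mathcal F_n$ be the history up to time $n$. We regard $t$ as the statistic with value $t_n$ on trees of size $n$.

Every tree of size $n$ has total weight $n+\alpha(n-1)=t_n/\theta$. Thus $u$ is chosen with probability $\theta w(u)/t$. Define
$$LF(T)=t(T)\,\mathbb E[\Delta F\mid T],\qquad\text{so that}\qquad \mathbb E[F_{n+1}\mid\mathcal F_n]=F_n+\frac{(LF)_n}{t_n}.$$
Clearly $Lt=t$, and for $z\ge0$,
$$LF=zF\quad\Longrightarrow\quad F_n/g_n(z)\text{ is a martingale}. \tag{5}$$

**Lemma.** Let $Y$ be a vector statistic with bounded increments and $LY=AY$, where $A$ is lower triangular with largest diagonal entry $\rho$.

(a) For every $r>\max(\rho,\frac12)$, $Y_n=o(n^r)$ almost surely.

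Suppose also that $\mathbb E[\Delta Y\Delta Y^{\mathsf T}\mid\mathcal F_n]$ tends almost surely to a constant matrix $G$.

(b) If $\rho<\frac12$, then $Y_n/\sqrt n\xrightarrow d\mathcal N(0,\Sigma)$, where $\Sigma$ is the unique solution of
$$\Sigma=G+A\Sigma+\Sigma A^{\mathsf T}. \tag{6}$$

(c) If $Y$ is scalar and $A=\frac12$, then $Y_n/\sqrt{n\ln n}\xrightarrow d\mathcal N(0,G)$.

*Proof.* We have $Y_{n+1}=(I+A/t_n)Y_n+\xi_{n+1}$ with bounded martingale differences $\xi_j$. Hence
$$Y_n=\Phi_{1,n}Y_1+\sum_{j=2}^n\Phi_{j,n}\xi_j,\qquad \Phi_{j,n}=\prod_{i=j}^{n-1}(I+A/t_i). \tag{7}$$

Let $r>\max(\rho,0)$. Since $A$ is triangular, rescaling the coordinates makes its off-diagonal entries as small as we wish. In the resulting maximum norm, $\|I+A/t_i\|\le1+r/t_i$ for large $i$. By (1),
$$\|\Phi_{j,n}\|=O((n/j)^r)\quad\text{uniformly in }j\le n. \tag{8}$$

(a) If also $r>\frac12$, then $\sum_j\|\Phi_{j,n}\|^2=O(n^{2r})$. Azuma's inequality and Borel–Cantelli give $Y_n=O(n^r\ln n)$ almost surely. This suffices because $r>\max(\rho,\frac12)$ is arbitrary.

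In cases (b) and (c), part (a) shows that $\mathbb E[\Delta Y\mid\mathcal F_n]=AY_n/t_n\to0$. Therefore $G_j:=\mathbb E[\xi_j\xi_j^{\mathsf T}\mid\mathcal F_{j-1}]\to G$ almost surely. The conditional covariances of the terms of the sum in (7) add up to
$$\Sigma_n=\sum_{j=2}^n\Phi_{j,n}G_j\Phi_{j,n}^{\mathsf T}.$$

(b) Equation (6) determines the $(i,j)$ entries in order of increasing $i+j$, because $1-A_{ii}-A_{jj}>0$. By (6), the error $D_n=\Sigma_n-t_n\Sigma$ satisfies
$$D_{n+1}=(I+A/t_n)D_n(I+A/t_n)^{\mathsf T}+(G_{n+1}-G)+A\Sigma A^{\mathsf T}/t_n.$$
Take $r<\frac12$ in (8). Iterating gives, almost surely, $\|D_n\|\le\sum_{j\le n}(n/j)^{2r}c_j$ for some sequence $c_j\to0$. Thus $\Sigma_n/n\to\Sigma$. Every term in (7) is $O(n^r)=o(\sqrt n)$, so the martingale CLT applies.

(c) Here $\Phi_{j,n}=g_n(\frac12)/g_j(\frac12)$. By (1), $\Sigma_n/(n\ln n)\to G$ and every term in (7) is $O(\sqrt n)$. The martingale CLT applies again. ∎

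## 4. Proof of Theorem A

### Step 1. The drift and the strong law

Let $W=\sum_us(u)w(u)$ be the signed weight, and let $\eta$ be the colour of the chosen parent. Then $\mathbb E[\eta\mid T]=\theta W/t$ and $\Delta W=\eta(\alpha+\varepsilon)$. So
$$LW=\gamma W,\qquad \mathbb E[(\Delta W)^2\mid T]=\nu:=\alpha^2+2\alpha q+1=1+\alpha-\alpha\delta. \tag{9}$$

The new vertex has colour $\eta\varepsilon$, and it starts a cluster exactly when $\varepsilon=-1$. Hence
$$LV^s=\tfrac12(t+sq\theta W),\qquad LK^s=\tfrac{1-p}2(t-s\theta W).$$

The vertices of a fringe subtree have the same weights as if that subtree stood alone. A fringe subtree of size $k$ therefore receives the new vertex with probability $t_k/t$. Given that it does, it grows by the same rule as the whole tree. Write $\pi(\tau\mid\tau')$ for the one-step transition probabilities of this rule. If $\tau$ has size $k$ and root colour $s$, then
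$$LN^\tau=-t_kN^\tau+\begin{cases}\frac12(t+sq\theta W),&k=1,\\[2pt] t_{k-1}\sum_{|\tau'|=k-1}\pi(\tau\mid\tau')N^{\tau'},&k\ge2.\end{cases} \tag{10}$$
All increments are bounded, since a step creates at most one and destroys at most one fringe subtree of each size.

Order the trees $\tau$ by size. The equations above take the form
$$LX=at+bW-QX,$$
with constant vectors $a,b$ and a lower triangular matrix $Q$ whose diagonal entries are $0$ or $t_k$. The tabulated vectors satisfy
$$(I+Q)\mu=a,\qquad(\gamma I+Q)v=b. \tag{11}$$
For vertices, clusters and leaves this is immediate. For $k\ge2$, use $\sum_{\tau'}\pi(\tau')\pi(\tau\mid\tau')=\pi(\tau)$ and the fact that growth preserves the root colour:
$$(1+t_k)\mu_\tau=\frac{\theta\pi(\tau)}{t_k}=t_{k-1}\sum_{\tau'}\pi(\tau\mid\tau')\mu_{\tau'},$$
$$(\gamma+t_k)v_\tau=\frac{sq\theta\pi(\tau)}{g_k(\gamma)}=t_{k-1}\sum_{\tau'}\pi(\tau\mid\tau')v_{\tau'}.$$

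Consequently $Y=(W,\,X-\mu t)$ satisfies
$$LY=\begin{pmatrix}\gamma&0\\ b&-Q\end{pmatrix}Y.$$
If $p<1$, then $\gamma<1$, and Lemma (a) gives $Y_n=o(n)$ almost surely. This proves part 1.

### Step 2. The matrix $G$ exists

The increments of $t,W,V^s,K^s$ are functions of $(\eta,\varepsilon)$. The increment of $N^\tau$ is such a function, accounting for the new leaf, plus the sum of the changes in $\mathbf 1\{f\cong\tau\}$. Here $f$ runs over the old fringe subtrees of size at most $k_0$ that contain the parent $u$. These subtrees are nested.

Expand a product of two increments and assign each term to the largest $f$ it involves. The terms assigned to $f$ depend only on $f$, the position of $u$ in $f$, and $\varepsilon$. The unassigned terms depend only on $(\eta,\varepsilon)$.

Now average over $\varepsilon$, multiply by $\theta w(u)$ and sum over $u$. Each $f$ contributes a constant determined by its isomorphism type. The unassigned terms contribute a linear combination of $t$ and $W$. Thus every entry of $t\,\mathbb E[\Delta Y\Delta Y^{\mathsf T}\mid T]$ is a fixed linear combination of $t$, $W$ and the $N^\tau$.

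By Step 1, when $p<1$ the constant limit $G$ exists for $Y$, and hence for every linear image of $Y$.

### Step 3. The three phases

If $\gamma<\frac12$, apply Lemma (b) to $Y$. If $p=\frac12$ and the cluster counts are omitted, then $b=0$, and Lemma (b) applies to $X-\mu t$ alone. This proves the convergence in part 2.

Let $\gamma\ge\frac12$, and write
$$X-\mu t=vW+U.$$
By (11), $LU=-QU$. The matrix $-Q$ has no positive diagonal entry.

If $\gamma=\frac12$, Lemma (b) shows that $U_n/\sqrt{n\ln n}\to0$ in probability. Also $\delta=0$, so $\nu=1+\alpha$. Lemma (c) applied to $W$ gives part 3.

If $\gamma>\frac12$, Lemma (a) gives $U_n=o(n^\gamma)$ almost surely. By (9), $L(W^2)=2\gamma W^2+\nu t$. Hence $W^2+\nu t/(2\gamma-1)$ is an eigenfunction of $L$ with eigenvalue $2\gamma$. Its initial value is
$$1-\frac\nu\delta=\frac{(1+\alpha)(4p+\alpha-2)}{4p+\alpha-3}.$$
By (5), $\mathbb EW_n^2\sim(1-\nu/\delta)g_n(2\gamma)$. So the mean-one martingale $BW_n/g_n(\gamma)$ is bounded in $L^2$. It follows that $BW_n/n^\gamma$ converges almost surely and in $L^2$ to some $Z$, and (1) gives the two stated moments. By colour symmetry, the process $(BW_n)$ is independent of $B$. This proves part 4.

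### Step 4. The explicit covariances

By colour symmetry, each covariance matrix has the stated form, with $\sigma_+$ and $\sigma_-$ the limiting variances of the sum and the difference of the two counts. The total number of vertices is $n$, and the total number of clusters is $1+\mathrm{Bin}(n-1,1-p)$. This gives the first two values of $\sigma_+$.

Each of the other four statistics $F$ satisfies $LF=\theta(cW-eF)$ after centring. Let $J$ indicate that the parent is a leaf. By part 1, $\mathbb P(J=1\mid\mathcal F_n)\to\ell:=1/(2+\alpha)$. The entries of $G$ are read from the increments:

| $F$ | $\Delta F$ | $c$ | $e$ | $G_{FF}$ | $G_{FW}$ |
|---|---|---|---|---|---|
| vertex difference | $\eta\varepsilon$ | $q$ | $0$ | $1$ | $1+\alpha q$ |
| cluster difference | $\eta(\varepsilon-1)/2$ | $p-1$ | $0$ | $1-p$ | $(1-p)(1-\alpha)$ |
| leaf difference | $\eta(\varepsilon-J)$ | $q$ | $1$ | $1+(1-2q)\ell$ | $\alpha q+(2-q)\ell$ |
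| centred leaf sum | $\ell-J$ | $0$ | $1$ | $\ell(1-\ell)$ | $0$ |

For the pair $(W,F)$, equation (6) gives successively
$$\theta\Sigma_{WW}=\frac\nu\delta,\qquad \theta\Sigma_{FW}=\frac{G_{FW}+c\nu/\delta}{1-q+e},\qquad \Sigma_{FF}=\frac{G_{FF}+2c\,\theta\Sigma_{FW}}{1+2\theta e}.$$
When $c=0$, apply the lemma to $F$ alone to get $\Sigma_{FF}=G_{FF}/(1+2\theta e)$. This also covers vertices and leaves at $p=\frac12$. Substituting the four rows and $\nu/\delta=(1+\alpha)/\delta-\alpha$ gives the stated values. ∎

## 5. Proof of Theorem B

Let $H$ be the total weight of the root cluster, so that $S_1=H_1=1$. The parent lies in the cluster with probability $\theta H/t$. In that case $(S,H)$ increases by $(\chi,\alpha+\chi)$, where $\chi=\mathbf 1\{\varepsilon=1\}$. Otherwise it is unchanged. Thus
$$Lf(S,H)=\theta H\;\mathbb E_\chi\big[f(S+\chi,H+\alpha+\chi)-f(S,H)\big]. \tag{12}$$

### Part 1

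**Polynomial martingales.** Define $h_k$ by (3), and introduce the formal power series
$$h(x)=\sum_{k\ge1}h_k\frac{x^k}{k!},\qquad M(x)=(1-\alpha ph(x))^{-1/\alpha}=\sum_{k\ge0}m_k\frac{x^k}{k!},$$
with $M=e^{ph}$ if $\alpha=0$. By the binomial series, (3) is the coefficient form of
$$\kappa xh'=\alpha h+M-1. \tag{13}$$
In particular $m_k=(k\kappa-\alpha)h_k$ for $k\ge1$, and $m_1=p/\kappa$.

Since $M'=pM^{1+\alpha}h'$ and $\alpha ph=1-M^{-\alpha}$, equation (13) gives
$$\kappa x\frac{M'}M=pM^{\alpha+1}+(1-p)M^\alpha-1=\mathbb E_\chi M^{\alpha+\chi}-1. \tag{14}$$
Combining (12) and (14) gives the key identity
$$L\big(M(x)^H\big)=\theta\kappa\,x\,\partial_x\big(M(x)^H\big). \tag{15}$$

Write $M(x)^y=\sum_kP_k(y)x^k/k!$. Then $P_k$ is a polynomial with leading term $(py/\kappa)^k$, and $P_k(1)=m_k$. Comparing coefficients in (15) and using (5),
$$LP_k(H)=k\theta\kappa\,P_k(H),\qquad \mathbb EP_k(H_n)=m_k\,g_n(k\theta\kappa).$$
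By induction on $k$, the lower-order terms of $P_k$ are negligible. So (1) yields
$$\mathbb E\Big(\frac{pH_n}{\kappa n^{\theta\kappa}}\Big)^k\longrightarrow\frac{m_k\Gamma(\theta)}{\Gamma(\theta+k\theta\kappa)}.$$
This is the right side of (2), because $\theta+k\theta\kappa=1+\theta(k\kappa-\alpha)$.

The case $k=1$ shows that $H_n/g_n(\theta\kappa)$ is a nonnegative martingale. Hence $pH_n/(\kappa n^{\theta\kappa})$ converges almost surely to some $\mathcal C$. The sequence is bounded in every $L^k$, so $\mathcal C$ has the moments (2).

**From weight to size.** Construct the process using the $i$-th term of an i.i.d. Bernoulli$(p)$ sequence $(\chi_i)$ on the $i$-th occasion that the parent lies in the root cluster. If there are $R_n$ such occasions in building $T_n$, then
$$S_n=1+\chi_1+\dots+\chi_{R_n},\qquad H_n=S_n+\alpha R_n.$$
If $R_n\to\infty$, the strong law gives $S_n/H_n\to p/\kappa$. Otherwise $S_n$ and $H_n$ both stay bounded. In either case $S_n/n^{\theta\kappa}\to\mathcal C$ almost surely.

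**Moments of $S_n$.** By (12) and Hölder's inequality,
$$\|S_n\|_k^{k-1}\big(\|S_{n+1}\|_k-\|S_n\|_k\big)\le\mathbb ES_{n+1}^k-\mathbb ES_n^k\le\frac{2^k\theta}{t_n}\|H_n\|_k\|S_n\|_k^{k-1}.$$
Cancelling and summing gives $\|S_n\|_k=O(n^{\theta\kappa})$ for every $k$. So all moments converge.

**The moments determine the law.** Write $M-1-ph=\psi(h)$. The series $\psi(z)=O(z^2)$ is analytic at $0$ and has nonnegative coefficients. Replacing $k-1$ by $1$ in (3) shows that $h$ is dominated coefficientwise by the solution of $\kappa\tilde h=x+\psi(\tilde h)$ with $\tilde h(0)=0$. This solution is analytic at $0$ by the implicit function theorem. Since $1/\Gamma$ is bounded on $(0,\infty)$, formula (2) shows that $\mathcal C$ has a finite moment generating function near $0$.

**Closed forms.** Equation (13) has a unique formal solution starting with $x/\kappa$.

- For $\alpha=0$ it reads $pxh'=e^{ph}-1$, so $h=-p^{-1}\ln(1-x)$.
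- For $\alpha=-\frac12$ it reads $\kappa xh'=\kappa h+p^2h^2/4$, so $h=\dfrac{x/\kappa}{1-p^2x/(4\kappa^2)}$.
- For $\alpha=1$ it reads $\kappa xh'(1-ph)=h(\kappa-ph)$. Logarithmic differentiation shows that the solution of $h=(x/\kappa)(1-ph/\kappa)^{-p}$ satisfies this equation. Lagrange inversion gives $h_k=(k-1)!\,\kappa^{-k}[z^{k-1}](1-pz/\kappa)^{-kp}$.

Reading off coefficients gives (4).

### Part 2

When $\alpha=-1/d$, the weight of $u$ is proportional to $d-\deg^+(u)$. We may therefore grow $T_n$ inside the infinite $d$-ary tree, each time filling one of the $(d-1)n+1$ free child positions uniformly at random. Since $\sum_n1/((d-1)n+1)=\infty$, every free position is eventually filled almost surely. By induction on depth, the trees $T_n$ exhaust the infinite tree.

Assign the signs $\varepsilon$ to all edges in advance. The root cluster of $T_n$ then increases to the root component of the edges with $\varepsilon=1$. This component is a Galton–Watson tree with $\mathrm{Bin}(d,p)$ offspring. By Otter's formula [13], it has size $k$ with probability $\frac1k\mathbb P(\mathrm{Bin}(kd,p)=k-1)$.

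### Part 3

Now $\mathbb E(\alpha+\chi)=0$. Grade polynomials in $S,H$ by giving $S$ degree $2$ and $H$ degree $1$. Taylor expansion of (12) shows that $L$ equals
$$L_0=H\Big(\frac1{d-1}\partial_S+\frac1{2d}\partial_H^2\Big),$$
which lowers the degree by one, plus terms that lower it by at least two.

The polynomial $L^{2k-1}S^k$ has degree at most one and is divisible by $H$. So it is a constant multiple of $H$, and it equals $L_0^{2k-1}S^k$. Since $LH=0$, we also have $L^{2k}S^k=0$.

To find the constant, put $\phi=\sum_{k\ge1}E_ky^{2k-1}x^k/k!$. The recursion for $E_k$ says that
$$\partial_y\phi=\frac x{d-1}+\frac{\phi^2}{2d}.$$
Therefore $\partial_ye^{xS+\phi H}=L_0e^{xS+\phi H}$, and so $e^{xS+\phi H}=e^{yL_0}e^{xS}$ as formal series. Comparing coefficients of $Hy^{2k-1}x^k$ gives
$$L^{2k-1}S^k=(2k-1)!\,E_kH.$$

Finally, iterating the one-step expectation gives
$$\mathbb ES_n^k=\Big[\prod_{j<n}\Big(1+\frac L{t_j}\Big)S^k\Big]_{S=H=1}=\sum_{r=0}^{2k-1}e_r(n)\,\big[L^rS^k\big]_{S=H=1},$$
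where $e_r(n)$ is the $r$-th elementary symmetric function of $1/t_1,\dots,1/t_{n-1}$. From $e_r(n+1)-e_r(n)=e_{r-1}(n)/t_n$, induction gives $e_r(n)\sim(\ln n)^r/r!$. The term $r=2k-1$ dominates, so $\mathbb ES_n^k\sim E_k\ln^{2k-1}n$. ∎
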